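# Bonnet's theorems on initial intervals and weak König's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frittaion and Marcone showed that the "easy" directions of two theorems of Bonnet on initial intervals are provable in WKL₀ but not in RCA₀, and asked for their exact strength. We prove that both are equivalent to WKL₀. We also show that their equivalence between ATR₀ and the "hard" direction of Bonnet's cardinality theorem, proved over ACA₀, fails over RCA₀. In fact the hard direction does not even imply the easy one.

## 1. Introduction

All partial orders are countable, and we use the definitions of [FM].

- An *initial interval* is a downward closed set. It is an *ideal* if any two of its elements have an upper bound in it. It is *finitely generated* if it is the downward closure ↓F of a finite set F.
- A partial order is *scattered* if ℚ does not embed in it.
- A partial order has *countably many initial intervals* if some sequence of sets includes all of them. Trees with *countably many paths* are defined likewise.
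- A tree is *perfect* if it is nonempty and each node has two incomparable extensions in the tree.

Bonnet [B] proved that a partial order has no infinite antichain if and only if each initial interval is a finite union of ideals. He also proved that it is scattered and has no infinite antichain if and only if it has countably many initial intervals.

### Previously known results

Frittaion and Marcone [FM] proved that the forward direction of the first theorem is equivalent to ACA₀ over RCA₀. The forward direction of the second theorem is:

> **SC.** Every scattered partial order with no infinite antichain has countably many initial intervals.

They proved that SC is equivalent to ATR₀ *over ACA₀* [FM, Theorem 4.8]. The case of linear orders is due to Clote [C].

For the two converse directions, (2) and (3) below, they proved provability in WKL₀ and failure in the ω-model of computable sets. Bienvenu, Patey and Shafer improved the lower bound by showing that WWKL₀ proves neither statement. Igusa announced that there is no uniform proof of WKL₀ from (2). Both results are reported in [FM, §6], which asks whether (2) and (3) are equivalent to WKL₀ or strictly weaker. To my knowledge these are the best previous results.

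### New results

**Theorem A.** *Over RCA₀ the following are equivalent.*

1. *WKL₀.*
2. *Every partial order with an infinite antichain has an initial interval that is not a finite union of ideals.*
3. *Every partial order with an infinite antichain has uncountably many initial intervals.*
4. *Every partial order with an infinite antichain has an initial interval that is not finitely generated.*

*This remains true if (2)–(4) are restricted to intersections of two linear orders. Moreover, there is a computable partial order with an infinite computable antichain in which every initial interval is finitely generated or has PA degree.*

This answers both questions of [FM, §6]. The last assertion strengthens [FM, Lemma 5.11] from "is noncomputable" to "has PA degree". It is optimal: for a computable partial order with an infinite computable antichain D, the initial intervals in which all members of D are maximal elements form a nonempty Π⁰₁ class.

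The other two results concern the base theory in the equivalence with ATR₀.

**Theorem B.** *There is an ω-model of RCA₀ in which SC holds, every subtree of ω^{<ω} with uncountably many paths has a perfect subtree, and weak König's lemma fails.*

So over RCA₀, SC does not imply ATR₀ or ACA₀, and by Theorem A it does not imply its own converse. For Clote's theorem, even WKL₀ is an insufficient base theory.

**Theorem C.** *Let M be an ω-model of WKL₀ in which every function is majorized by a computable function. In M, every binary tree with uncountably many paths has a perfect subtree, and every scattered linear order has countably many initial intervals.*

Such models exist by the hyperimmune-free basis theorem ([JS]; see [Si, §VIII.2]), and they do not contain ∅′.

**Notation.** We write σ ⊑ τ if σ is an initial segment of τ. Let ◁ be the linear order on binary strings in which all extensions of σ0 lie below σ and all extensions of σ1 lie above σ. It is the order of the binary fractions 0.σ1, so it is computably isomorphic to ℚ.

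## 2. Proof of Theorem A

We work in RCA₀. Fix an infinite binary tree T and an injection f: ℕ → ℕ. Let g_k be the leftmost string of length k in T.

The idea is as follows. While a number j has not appeared in the range of f, we grow a copy of the chain (T, ◁) beside the rest of the construction. If f(k) = j, we stop that chain and move the rest of the construction into its gap at g_k. An initial interval cuts the chain, and the cut traces a branch of the full binary tree. Either the branch is a path through T, or the point where it leaves T bounds the time at which j can appear. This case distinction is nonuniform, as Igusa's announcement predicts.

### The partial order

Let Σ be the alphabet whose letters are the binary strings and two further symbols ∗ and #. Order Σ by ◁, making each of ∗ and # incomparable with every other letter. For finite words u, v over Σ, put

$$u\prec v \iff \exists j<\min(|u|,|v|)\ \big(u{\restriction}j=v{\restriction}j \ \wedge\ u(j)\lhd v(j)\big).$$

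This strict partial order is the intersection of two lexicographic linear orders. The first uses "strings < ∗ < #" and puts a word before its proper extensions. The second uses "# < ∗ < strings" and puts a word after its proper extensions.

Write w·c for the word w followed by the single letter c. Define

$$a_s(j)=\begin{cases} g_k&\text{if } f(k)=j \text{ with } k<s,\\ *&\text{if there is no such } k,\end{cases}\qquad d_s=(a_s{\restriction}s)\cdot\#,$$

$$P_s=\{d_s\}\cup\{(a_s{\restriction}j)\cdot\sigma:\ j<s,\ a_s(j)=*,\ \sigma\in T,\ |\sigma|<s\}.$$

Each P_s is finite. Let P = ⋃_s P_s, ordered by ≺.

For a word w, let m(w) be the least number exceeding |w| and the lengths of all binary strings occurring as letters of w. Since |g_k| = k, if a_s↾j = w then a_t↾j = w whenever m(w) ≤ t ≤ s. Hence x ∈ P if and only if x ∈ P_s for some s ≤ m(x). So P exists by Δ⁰₁ comprehension.

If s < t, then d_s and d_t differ at position s. At their first difference the letter of d_s is ∗ or #. Thus {d_s : s ∈ ℕ} is an infinite antichain. It exists as a set because |d_s| = s + 1.

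**Lemma 2.1 (RCA₀).** *For every initial interval I of P, one of the following holds:*

- *(a) I is finitely generated;*
- *(b) T has a path computable from I ⊕ T ⊕ f;*
- *(c) the range of f exists and is computable from I ⊕ T ⊕ f.*

*Proof.* For each word w define X_w ∈ 2^ℕ by recursion:

$$X_w(n)=1\iff w\cdot(X_w{\restriction}n)\in I.$$

Assume that (b) fails. Then for each w there is a least ℓ(w) with X_w↾ℓ(w) ∉ T. The function ℓ is total and computable from I ⊕ T.

For τ ∈ T, let π = π(w,τ) be the longest common initial segment of τ and X_w. Then π ∈ T and |π| < ℓ(w). Either τ = π, or τ extends π by the bit 1 − X_w(|π|). Therefore

$$w\cdot\pi\in I\ \Rightarrow\ \tau\unlhd\pi,\qquad\qquad w\cdot\pi\notin I\ \Rightarrow\ \pi\unlhd\tau. \tag{$\dagger$}$$

Call a word w *true* if for each j < |w| one of the following holds:

- w(j) = ∗ and f(k) ≠ j for all k;
- w(j) is a string, and for k = |w(j)| we have w(j) = g_k and f(k) = j.

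This is a Π⁰₁ property. If w is true, then a_s↾|w| = w for all s ≥ m(w). Put β(w) = max(ℓ(w), m(w)).

**Claim.** *If w is true, f(k) = |w| and k ≥ β(w), then I is finitely generated.*

Let i = |w|, and let R be the set of elements of P that begin with w·g_k. Put π = π(w,g_k) and y = w·π. We have a_k↾i = w, a_k(i) = ∗, i < k and |π| < k. Hence y ∈ P_k and π ≠ g_k. By (†), either y ∈ I and all of R lies below y, or y ∉ I and all of R lies above y. In the second case R ∩ I is empty.

Let N be the maximum of k and the numbers ℓ(w↾j) for j < i. Let F be the finite set I ∩ ⋃_{s≤N} P_s. We show that each x ∈ I belongs to ↓F. If x ∈ R, then x ≺ y and y ∈ F. So we may assume that x ∉ R and that x ∈ P_s with s > N.

Then s > k > i and a_s↾(i+1) = w·g_k. Since x ∉ R, the definition of P_s gives

$$x=v\cdot\tau,\qquad\text{where } v=w{\restriction}j,\quad j<i,\quad w(j)=*,\quad \tau\in T.$$

Let z = v·π(v,τ). Since N ≥ m(w) and |π(v,τ)| < ℓ(v) ≤ N, we have z ∈ P_N. If z ∉ I, then (†) gives z ⪯ x, contradicting x ∈ I. So z ∈ F, and (†) gives x ⪯ z. This proves the claim.

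Now assume that (a) also fails. Define words w_i of length i by primitive recursion. Let w_0 be empty, and let

$$w_{i+1}=\begin{cases}w_i\cdot g_k&\text{if } f(k)=i \text{ with } k<\beta(w_i),\\ w_i\cdot *&\text{if there is no such } k.\end{cases}$$

By the claim, if w_i is true then so is w_{i+1}. By Π⁰₁ induction, which RCA₀ proves, every w_i is true. Thus i is in the range of f if and only if w_{i+1}(i) ≠ ∗, and (c) holds. ∎

*Proof of Theorem A.* The implications (1) ⇒ (2) and (1) ⇒ (3) are [FM, Theorems 5.6 and 5.10].

For finite F, the set ↓F is the union of the ideals ↓{x} with x ∈ F, so (2) ⇒ (4). The sequence of all the sets ↓F exists in RCA₀, so (3) ⇒ (4).

Assume (4), even just for intersections of two linear orders. Suppose T is an infinite binary tree with no path. Given an injection f, apply (4) to the order P built from T and f. By Lemma 2.1 the range of f exists. Since f was arbitrary, ACA₀ holds [Si, Lemma III.1.3]. But ACA₀ proves that T has a path, a contradiction. So (4) ⇒ (1).

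For the last assertion, let T be a computable tree whose paths are the {0,1}-valued diagonally noncomputable functions. Let f be a computable injection with range ∅′. Then P and its antichain are computable. By Lemma 2.1, an initial interval that is not finitely generated computes a path through T or computes ∅′. In either case it has PA degree. ∎

## 3. Proof of Theorem B

From now on we argue in ordinary mathematics. Script letters denote countable Turing ideals, and 𝓘[G] is the Turing ideal generated by 𝓘 and G. A set is *𝓘-c.e.* if it is c.e. in a member of 𝓘.

Call 𝓙 ⊇ 𝓘 a *good extension* of 𝓘 if every tree T ⊆ ω^{<ω} in 𝓘 that has a path in 𝓙 ∖ 𝓘 has a perfect subtree in 𝓙. The model will be the union of a chain of good extensions. This imitates Solovay's proof of the perfect set property in the Lévy collapse [Sol].

An *𝓘-functional* is a ⊑-monotone map Φ ∈ 𝓘 from strings to strings. Put Φ(G) = ⋃_n Φ(G↾n). Every function in 𝓘[G] has this form. Two strings *Φ-split* if their images are incomparable.

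**Lemma 3.1.** *Let S be a nonempty set of strings that Φ maps into a tree T. Suppose each member of S has two extensions in S that Φ-split. Then T has a perfect subtree computable from S ⊕ Φ.*

*Proof.* Compute τ_σ ∈ S for σ ∈ 2^{<ω} so that τ_{σ0} and τ_{σ1} extend τ_σ and Φ-split. The downward closure of {Φ(τ_σ) : σ ∈ 2^{<ω}} is a perfect subtree of T. It is computable from S ⊕ Φ because |Φ(τ_σ)| ≥ |σ|. ∎

### 3.1 Listing a Turing ideal

**Lemma 3.2.** *Every 𝓘 has a good extension containing a sequence that lists all functions in 𝓘.*

*Proof.* Identify ω with ω × ω. We build G ∈ ω^ω as an increasing union of partial functions p ∈ 𝓘, each defined on finitely many whole columns and finitely many further points. Let S(p) be the set of strings compatible with p.

We interleave countably many steps. Some make G total. Others copy a given function of 𝓘 into an untouched column. The remaining steps each treat one 𝓘-functional Φ and one tree T ∈ 𝓘, as follows.

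- If Φ(τ) ∉ T for some τ ∈ S(p), extend p by τ. Then Φ(G) is not a path through T.
- Otherwise, if some τ ∈ S(p) has no Φ-splitting pair of extensions in S(p), extend p by τ. If Φ(G) is total, it can be computed by searching through the extensions of τ in S(p), so it lies in 𝓘.
- Otherwise T has a perfect subtree in 𝓘, by Lemma 3.1.

Thus 𝓘[G] is a good extension. ∎

### 3.2 Adding an antichain

For a partial order P on a subset of ω, let T(P) be the tree of binary strings u such that u(y) = 1 implies both y ∈ P and u(x) = 1 for all x ⪯ y with x < |u|. Its paths are the initial intervals of P.

**Proposition 3.3.** *Let P ∈ 𝓘 be a partial order and let U ∈ 𝓘 be a perfect subtree of T(P). Then 𝓘 has a good extension containing an infinite antichain of P or an embedding of ℚ in P.*

If 𝓘 already contains one of these, there is nothing to prove. **For the rest of §3.2 assume that it contains neither.** We use Mathias-style forcing with somewhere dense reservoirs. Similar reservoirs occur in work on the Erdős–Rado theorem; compare [DP].

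The letters u and v denote nodes of U. An element y ∈ P is *free at u* if u has extensions v₀, v₁ in U with v₀(y) = 0 and v₁(y) = 1. This relation is computable from U. An element free at u is free at every initial segment of u.

A set A ⊆ P is:

- *dense above u* if for every v ⊒ u some member of A is free at v;
- *small above u* if it is dense above no v ⊒ u;
- *large* if it is dense above some node.

Since U is perfect, P is large. Finite sets are small above every node. We use two further facts.

**(F1)** *If A is dense above u and N is small above u, then A ∖ N is dense above u.*

Indeed, given v ⊒ u, choose v′ ⊒ v at which no member of N is free, and take a member of A free at v′. It follows that if a finite union is dense above u, then one of its terms is dense above some v ⊒ u.

**(F2)** *Let x ∈ P and let y be free at v. If v(x) = 1, then y ⋠ x. If v(x) = 0, then x ⋠ y.*

This holds because U ⊆ T(P).

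**Lemma 3.4.** *Let A ∈ 𝓘 be dense above u, and let i ∈ {0,1}. Then U has a path X ∈ 𝓘 extending u such that {y ∈ A : X(y) = i} is large.*

*Proof.* Suppose not, and put u₀ = u. Suppose we have u_n ⊒ u and paths X_m ∈ 𝓘 extending u, for m < n. By (F1), the set

$$\{y\in A: X_m(y)=1-i\text{ for all }m<n\}$$

is dense above u. Search for a member y_n of it that is free at u_n. Let X_n be the leftmost path of U extending u_n with X_n(y_n) = i. Choose u_{n+1} ⊒ u_n with u_{n+1}(y_n) = 1 − i.

This recursion is computable from A ⊕ U, and X_m(y_n) = i holds exactly when m = n. So for m ≠ n, one of the initial intervals X_m, X_n contains y_m but not y_n, and the other contains y_n but not y_m. Hence the y_n form an infinite 𝓘-c.e. antichain. It has an infinite subset in 𝓘, contrary to our assumption. ∎

For finite E ⊆ P, let A_E be the set of members of A that are incomparable with every member of E. A family W of finite sets is *unavoidable in A* if every large B ⊆ A with B ∈ 𝓘 includes a member of W.

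**Lemma 3.5.** *Let A ∈ 𝓘 be large, and let W be an 𝓘-c.e. family of finite sets that is unavoidable in A. Then A_E is large for some E ∈ W with E ⊆ A.*

*Proof.* Discard the members of W not included in A. Suppose that no A_E with E ∈ W is large. We construct an embedding of ℚ in P that lies in 𝓘.

Write v(E) = i if v(x) is defined and equals i for all x ∈ E. In (a)–(d), B is any subset of A that belongs to 𝓘 and is dense above u.

**(a)** *For each i ∈ {0,1} there are E ∈ W and v ⊒ u with E ⊆ B and v(E) = i.*

Take X from Lemma 3.4 applied to B. Take E ∈ W included in {y ∈ B : X(y) = i}, and let v be a long enough initial segment of X.

**(b)** *If E ∈ W, v ⊒ u and v(E) = 1, then {y ∈ B : y ≻ x for some x ∈ E} is dense above v. If v(E) = 0, the same holds with ≺ in place of ≻.*

By (F1), B ∖ A_E is dense above v. Each of its members is comparable with some x ∈ E. For members free at an extension of v, (F2) determines the direction of the comparison.

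An *upper certificate for x above u* is a pair (E,v) such that E ∈ W, v ⊒ u, v(E) = 1, and x ≺ z for all z ∈ E. A *lower certificate* is defined in the same way, with v(E) = 0 and z ≺ x for all z ∈ E. Both notions are 𝓘-c.e.

**(c)** *Some x ∈ B has an upper certificate above u, and some x ∈ B has a lower certificate above u.*

By (a), choose E₀ ∈ W with E₀ ⊆ B and v₀ ⊒ u with v₀(E₀) = 1. By (b) and (F1), there is x ∈ E₀ such that {y ∈ B : y ≻ x} is dense above some v₁ ⊒ v₀. Applying (a) to this set and v₁ gives an upper certificate for x. The other assertion is symmetric.

**(d)** *Some x ∈ B has both kinds of certificate above u.*

Let C be the 𝓘-c.e. set of x ∈ B with an upper certificate above u. Given v ⊒ u, the members of B free at v form a set in 𝓘 that is dense above v. By (c), this set meets C. So C is dense above u, and by (F1) infinitely many members of C are free at each v ⊒ u.

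By enumerating C, choose a numerically increasing sequence in C whose nth term is free at the nth node above u. Its range belongs to 𝓘 and is dense above u. By (c), some term also has a lower certificate above u.

**The embedding.** For σ ∈ 2^{<ω} we define a node u_σ and a set B_σ ⊆ A in 𝓘 that is dense above u_σ. Start with A and a node above which A is dense. Given B_σ and u_σ, use (d) to search for x_σ ∈ B_σ with a lower certificate (E₀,v₀) and an upper certificate (E₁,v₁) above u_σ. Put u_{σi} = v_i and

$$B_{\sigma0}=\{y\in B_\sigma:y\prec x_\sigma\},\qquad B_{\sigma1}=\{y\in B_\sigma:y\succ x_\sigma\}.$$

By (b) and transitivity, B_{σi} is dense above u_{σi}.

The recursion is computable from A, P, U and an enumeration of W. So σ ↦ x_σ belongs to 𝓘, and it embeds (2^{<ω}, ◁) in P. This contradicts our assumption. ∎

*Proof of Proposition 3.3.* For a binary string τ, let F_τ = {x : τ(x) = 1}. For B ⊆ P, let

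$$S(\tau,B)=\{\rho\in2^{<\omega}:\ \rho\sqsupseteq\tau \text{ and } F_\rho\setminus F_\tau \text{ is an antichain included in } B\}.$$

A *condition* is a pair (τ,A) such that:

- F_τ is an antichain of P;
- A ∈ 𝓘 is large;
- every y ∈ A satisfies y ≥ |τ| and is incomparable with all members of F_τ.

A condition (ρ,B) *extends* (τ,A) if ρ ∈ S(τ,A) and B ⊆ A. By (F1), we can always lengthen τ by zeros, removing finitely many elements from A.

Starting from the empty string and P, build a sequence of conditions, each extending the last, whose strings have unbounded length. Let G be the union of the sets F_τ. We interleave the following steps, where (τ,A) is the current condition.

**Step W.** This is performed infinitely often for each 𝓘-c.e. family W of finite antichains. If W is unavoidable in A, take E from Lemma 3.5. Pass to a condition (ρ,B) with F_ρ = F_τ ∪ E and B a cofinite subset of A_E.

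**Step (Φ,T).** This is performed once for each 𝓘-functional Φ and each tree T ∈ 𝓘. If possible, pass to an extension (ρ,B) satisfying one of:

- (i) Φ(ρ) ∉ T;
- (ii) the strings Φ(η), for η ∈ S(ρ,B), have bounded length;
- (iii) no two members of S(ρ,B) Φ-split.

The steps for the family of singletons make G an infinite antichain. It remains to show that 𝓘[G] is a good extension.

Suppose Φ(G) is a path through T ∈ 𝓘 and Φ(G) ∉ 𝓘. Let (τ,A) be the current condition at Step (Φ,T). Achieving (i) or (ii) would have prevented Φ(G) from being a path, and achieving (iii) would have put Φ(G) in 𝓘. So no extension of (τ,A) satisfies any of (i)–(iii).

We verify the hypotheses of Lemma 3.1 for the G-computable set S = S(τ,G). Fix ρ ∈ S. Let (τ′,A′) be any later condition in the sequence with |τ′| ≥ |ρ|. Then F_ρ ⊆ F_{τ′}. So for every large B ⊆ A′ in 𝓘, the pair (ρ,B) is a condition extending (τ,A), and (i)–(iii) fail for it. In particular Φ(ρ) ∈ T.

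Let W be the 𝓘-c.e. family of finite antichains E such that S(ρ,E) contains a Φ-splitting pair. We claim that W is unavoidable in A′. Fix a large B ⊆ A′ in 𝓘. Since (iii) fails for every large subset of B in 𝓘, the 𝓘-c.e. family

$$\{(F_{\rho_0}\cup F_{\rho_1})\setminus F_\rho:\ \rho_0,\rho_1\in S(\rho,B)\text{ and }\rho_0,\rho_1\ \Phi\text{-split}\}$$

is unavoidable in B. Its members need not be antichains, but Lemma 3.5 does not require this. We obtain a Φ-splitting pair ρ₀, ρ₁ ∈ S(ρ,B) such that B′ = B_{E₀∪E₁} is large, where E_i = F_{ρ_i} ∖ F_ρ.

Since (ii) fails for (ρ,B′), there is ρ₂ ∈ S(ρ,B′) with Φ(ρ₂) longer than both Φ(ρ₀) and Φ(ρ₁). Then ρ₂ and ρ_i Φ-split for some i ∈ {0,1}. The set E_i ∪ (F_{ρ₂} ∖ F_ρ) is an antichain included in B, and it belongs to W. This proves the claim.

Hence a sufficiently late Step W puts a member of W inside G. So ρ has two extensions in S that Φ-split. By Lemma 3.1, T has a perfect subtree in 𝓘[G]. ∎

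### 3.3 The model

Let 𝓘₀ consist of the computable sets. Using Lemma 3.2, Proposition 3.3 and bookkeeping, build a chain 𝓘₀ ⊆ 𝓘₁ ⊆ ⋯ in which each term is a good extension of the previous one. Arrange that its union M has two properties:

- for every n, M contains a list of all functions in 𝓘_n;
- whenever P ∈ M and T(P) has a perfect subtree in M, the model M contains an infinite antichain of P or an embedding of ℚ in P.

Then M is an ω-model of RCA₀, and the following holds.

> (★) If a tree T ∈ 𝓘_n has a path in M ∖ 𝓘_n, then T has a perfect subtree in M.

Indeed, the path lies in 𝓘_{m+1} ∖ 𝓘_m for some m ≥ n, and T ∈ 𝓘_m.

If instead all paths of T that belong to M lie in 𝓘_n, then M satisfies that T has countably many paths. So in M every tree has countably many paths or a perfect subtree. Applying this to T(P) shows that M satisfies SC.

Next, ∅′ ∉ M. Fix a computable injection f with range ∅′. Put c(j) = k + 1 if f(k) = j, and c(j) = 0 if j ∉ ∅′. Then c ≡_T ∅′, and c is the only path of a computable tree. That tree has no perfect subtree, so c ∉ M by (★).

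Finally, let H = {s : ∃t > s (f(t) < f(s))} be Dekker's deficiency set. It is c.e. and coinfinite. Every infinite subset of its complement computes ∅′: if s ∉ H and f(s) > j, then j ∈ ∅′ if and only if j = f(k) for some k < s. In particular H is noncomputable.

By Friedberg's splitting theorem [So, §X.2], H is a disjoint union of c.e. sets H₀ and H₁ with the following property: if V is c.e. and V ∖ H_i is c.e. for some i, then V ∖ H is c.e. No computable set C separates H₀ from H₁. Otherwise, applying this property to C and its complement would make the complement of H c.e.

Let T be a computable binary tree whose paths are the sets separating H₀ from H₁. If T had a path in M, then by (★) it would have a perfect subtree U ∈ M. The lengths of the branching nodes of U form an infinite U-computable set disjoint from H. This would put ∅′ in M. So weak König's lemma fails in M, and Theorem B is proved. ∎

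## 4. Proof of Theorem C

Let T ∈ M be a binary tree, and let [T] be the set of all its paths, whether in M or not. For b: ω → ω and N ⊆ ω, call a set C ⊆ 2^ω *(b,N)-coverable* if there are strings σ_n (n ∈ N) with |σ_n| = b(n) such that every member of C extends some σ_n. The link between such covers and perfect subsets in Case 1 follows an idea of Higuchi and Kihara [HK].

**Case 1: for some computable b, the set [T] is not (b,ω)-coverable.**

We define a computable, finitely branching system of pairs (τ,N), where τ is a string and N is an infinite computable set. The root consists of the empty string and ω. Given (τ,N), put n = min N and ℓ = max(b(n), |τ|+1). Split N ∖ {n} computably into infinite sets N_ρ, one for each binary extension ρ of τ of length ℓ. The pairs (ρ,N_ρ) are the children of (τ,N).

Call (τ,N) *big* if the set of members of [T] extending τ is not (b,N)-coverable. The root is big, and big pairs have τ ∈ T. A big pair has at least two big children. Otherwise we could cover its big child, if any, using the index n, and cover each other child using its own set N_ρ.

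So the system has a subsystem containing the root in which each pair has exactly two children and all strings lie in T. These subsystems form a nonempty, computably bounded Π⁰₁(T) class, so M contains one. The downward closure of its strings is a perfect subtree of T in M.

**Case 2: [T] is (b,ω)-coverable for every computable b.**

Let φ_e be the eth partial computable function. For each e, search for numbers k, m and strings σ_{e,0}, …, σ_{e,k} such that:

- φ_e(⟨e,n⟩) converges and |σ_{e,n}| = φ_e(⟨e,n⟩) ≤ m, for all n ≤ k;
- every string of length m in T extends some σ_{e,n}.

By compactness, the search succeeds whenever φ_e is total. The map (e,n,x) ↦ σ_{e,n}(x) is a partial T-computable function with values in {0,1}. By weak König's lemma it has a total {0,1}-valued extension in M. This gives a sequence (X_{e,n}) in M such that X_{e,n} extends σ_{e,n} whenever the latter is defined.

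Suppose X ∈ [T] ∩ M differs from every X_{e,n}. Let h(⟨e,n⟩) be the least ℓ with X↾ℓ ≠ X_{e,n}↾ℓ. Then h ∈ M, so some total φ_e majorizes h. For some n, both X and X_{e,n} extend σ_{e,n}, whose length is at least h(⟨e,n⟩). This is a contradiction. So M satisfies that T has countably many paths.

Finally, RCA₀ proves that a linear order L is not scattered if T(L) has a perfect subtree [FM, Lemma 4.9]. Hence in M every scattered linear order has countably many initial intervals. ∎

## 5. A remaining question

Theorems B and C do not decide whether SC, for arbitrary partial orders, implies ACA₀ over WKL₀. By Theorem A and [FM], this is equivalent to asking whether the two directions of Bonnet's cardinality theorem together imply ATR₀ over RCA₀.
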